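# The minimal winding number theorem holds exactly when the singular set is totally disconnected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dan, Guo and Huang proved that four invariants of the symbol of an analytic Toeplitz operator coincide when the symbol is meromorphic in the plane. We prove this for symbols meromorphic outside an arbitrary totally disconnected compact set, which under a continuity hypothesis may even meet the unit circle. The condition is sharp: every nondegenerate continuum outside the closed disc carries the singularities of a counterexample. In our class, the spectrum and one integer determine the Hardy-space operator up to unitary equivalence. We also find all possible values of the four invariants for symbols that are merely holomorphic near the closed disc.

## 1. Introduction

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary and $A(\mathbb D)$ the disc algebra. Let $\mathcal O(\overline{\mathbb D})$ be the functions holomorphic near $\overline{\mathbb D}$. Following [DGH], for nonconstant $\phi\in A(\mathbb D)$ define:

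- $n(\phi)$, the least positive winding number of $\phi|_{\mathbb T}$ about a point outside $\phi(\mathbb T)$, when there is one;
- $b(\phi)$, the largest degree of a finite Blaschke product $B$ such that $\phi=\chi\circ B$ with $\chi\in H^\infty$;
- $o(\phi)$, the cardinality of $G(\phi)=\{\rho\in C(\mathbb T,\mathbb T):\phi\circ\rho=\phi\}$;
- $N(\phi)=\min_{\xi\in\mathbb T}\#\{w\in\mathbb T:\phi(w)=\phi(\xi)\}$.

Let $T_\phi$ be multiplication by $\phi$ on the Hardy or Bergman space. It is *totally Abelian* if its commutant $\{T_\phi\}'$ is Abelian.

Suppose $\phi(\mathbb D)\not\subset\phi(\mathbb T)$. The Cowen–Thomson theorem ([T], [Co1]; see [DGH, §1]) gives $\{T_\phi\}'=\{T_B\}'$ whenever $\phi=\chi\circ B$ and $\deg B=b(\phi)$. In particular, $T_\phi$ is totally Abelian exactly when $b(\phi)=1$.

### Previous results

Baker, Deddens and Ullman [BDU] proved $b=n$ for entire functions. They and Thomson asked whether this extends to $\mathcal O(\overline{\mathbb D})$.

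The strongest positive result I know is that of Dan, Guo and Huang [DGH, Theorems 1.3, 1.5, 4.1]. If $\phi$ is meromorphic in $\mathbb C$ with no pole on $\overline{\mathbb D}$, then
$$n(\phi)=b(\phi)=o(\phi)=N(\phi).\tag{1}$$
Moreover $\phi=\psi\circ B$, where $\psi|_{\mathbb T}$ has finitely many self-intersections. This extends Quine's theorem for polynomials [Q]. These results allow just one singularity other than poles. For a recent application of such factorizations, see [GL].

For general $\phi\in\mathcal O(\overline{\mathbb D})$, [DGH, §2] proves $b\mid o$, $o\mid n$ and $o\mid N$. The counterexamples to (1) in [DGH] have branch points on $\mathbb T$. As I recall, Stephenson [S] had earlier constructed non-entire counterexamples to the Baker–Deddens–Ullman conclusion by pasting Riemann surfaces. I could not consult [S], and I claim no novelty for the bare existence of a function with $b<n$.

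### New results

Call a nonconstant $\phi\in A(\mathbb D)$ **admissible** if it extends meromorphically to $\widehat{\mathbb C}\setminus E$, where $E\subset\widehat{\mathbb C}\setminus\mathbb D$ is compact, and both $E$ and $\phi(E\cap\mathbb T)$ are totally disconnected.

The condition on $\phi(E\cap\mathbb T)$ is automatic if $E\cap\mathbb T$ is empty or countable. There is no growth condition, and $E$ may have positive area. Examples include nonconstant Cauchy transforms of measures on Cantor sets in $\{|z|>1\}$, and $(1-z)\exp\frac{z+1}{z-1}$.

**Theorem 1.** *Every admissible $\phi$ satisfies (1). Thus $\phi=\psi\circ B$, with $\psi\in A(\mathbb D)$, $\deg B=n(\phi)$ and $\{T_\phi\}'=\{T_B\}'$. The operator $T_\phi$ is totally Abelian if and only if $\phi$ takes some value exactly once on $\mathbb T$. If $E\cap\mathbb T=\emptyset$, then $\psi|_{\mathbb T}$ has finitely many self-intersections.*

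**Theorem 2.** *Let $\Omega\subset\widehat{\mathbb C}$ be a domain containing $\overline{\mathbb D}$ whose complement is not totally disconnected. For every $m\ge2$ there is a holomorphic function $\phi$ on $\Omega$ with*
$$b(\phi)=1,\qquad n(\phi)=o(\phi)=N(\phi)=m.$$

Together these give the exact range of validity of the theorems of [BDU] and [DGH].

**Corollary.** *For a domain $\Omega\supset\overline{\mathbb D}$, the following are equivalent.*

1. *$\widehat{\mathbb C}\setminus\Omega$ is totally disconnected.*
2. *(1) holds for every nonconstant meromorphic $\phi$ on $\Omega$ with no pole on $\overline{\mathbb D}$.*
3. *$b(\phi)=n(\phi)$ for every nonconstant holomorphic $\phi$ on $\Omega$.*

The method also compares two symbols.

**Theorem 3.** *Let $\phi_1,\phi_2$ be admissible.*

(a) *If $\phi_1(\mathbb T)\cap\phi_2(\mathbb T)$ is not totally disconnected, then $\phi_i=\psi\circ B_i$ for a single $\psi\in A(\mathbb D)$ and Blaschke products $B_i$ of degree $n(\phi_i)$.*

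(b) *On $H^2$, the operators $T_{\phi_1}$ and $T_{\phi_2}$ are unitarily equivalent if and only if they have the same spectrum and $n(\phi_1)=n(\phi_2)$.*

Finally, we determine what remains of (1) without any global continuation.

**Theorem 4.** *A quadruple of positive integers equals $(b,o,n,N)(\phi)$ for some nonconstant $\phi\in\mathcal O(\overline{\mathbb D})$ if and only if $b\mid o$, $o\mid n$ and $n=N$.*

Three ideas come from [DGH] and its predecessors: reflecting local inverses, working at a boundary point of the image, and multiplying local inverses to obtain a Blaschke product. The new step is to glue components of $\{\phi(z)=\phi(w)\}$ to their reflections. Where one equation is singular we use the other, so no removable singularity theorem is needed.

## 2. Standard tools

Call a subset of a Riemann surface *thin* if it lies in a countable union of compact totally disconnected sets. By the sum theorem of dimension theory, thin sets have dimension at most $0$. Hence [HW, Chapters II–IV]:

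- A thin set contains no nondegenerate continuum.
- Its complement in any connected open set is connected and dense.
- Every point has arbitrarily small open neighbourhoods whose boundaries miss it.

Preimages of thin sets under nonconstant holomorphic maps of connected Riemann surfaces are thin, since such maps are local homeomorphisms off a countable set.

We use irreducible components and normalization of analytic curves, together with the following facts [Ch]. Let $Z$ be a closed analytic subset of pure dimension one in a product of Riemann surfaces, with neither coordinate constant on any irreducible component. Both projections are then open. If one is proper, it is a finite branched covering. Its fibres, counted with multiplicity, vary continuously and have locally constant cardinality. Symmetric polynomials in the values of a holomorphic function on the fibre are holomorphic.

## 3. The factorization

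**Proposition 5.** *Let $r\in\{1,2\}$ and let $\phi_1,\dots,\phi_r$ be admissible. If $r=2$, assume that $\phi_1(\mathbb T)\cap\phi_2(\mathbb T)$ is not totally disconnected. Then each $n(\phi_i)$ exists, and*
$$\phi_i=\psi\circ B_i,\qquad \deg B_i=n(\phi_i),$$
*for some $\psi\in A(\mathbb D)$ and finite Blaschke products $B_i$.*

*There is a thin set $\Theta$ such that $\psi$ takes each value outside $\Theta$ at most once on $\mathbb T$. If the singular sets miss $\mathbb T$, then $\Theta$ is finite.*

**Proof.** Let $X$ be the disjoint union of $r$ spheres $X_i$, with unit discs $D_i$ and unit circles $S_i$. Put $D=\bigcup D_i$ and $S=\bigcup S_i$, and let $z^*=1/\bar z$ on each sphere.

Let $E\subset X$ be the union of the singular sets, $\Omega=X\setminus E$, and $f=\phi_i$ on $X_i$. Thus $f$ is meromorphic on $\Omega$, and $f|_{\overline D}$ is continuous. Put
$$g(z)=\overline{f(z^*)}\quad(z\in\Omega^*),\qquad \Omega_0=\Omega\cap\Omega^*,\qquad K=f(E\cap S).$$
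Let $\Lambda$ be the countable set of critical values of $f|_\Omega$. Note that $K$ is compact and thin, and that $X\setminus(\Omega\cup\Omega^*)=E\cap S$.

**Step 1. Gluing two curves.** Let
$$V=\{(z,w)\in\Omega^2:f(z)=f(w)\},\qquad V^*=\{(z,w)\in(\Omega^*)^2:g(z)=g(w)\}.$$
These analytic sets have pure dimension one, and neither coordinate is constant on a component. The reflection $(z,w)\mapsto(z^*,w^*)$ exchanges them. In $\Omega_0^2$ write $V\cap V^*=C_0\cup I$, where $C_0$ has pure dimension one and $I$ is the closed discrete set of isolated points.

Let $Z$ be an irreducible component of $V$, with normalization $(u,v):\widetilde Z\to Z$. The set $u^{-1}(E^*)\cup v^{-1}(E^*)$ is closed and thin, so its complement in $\widetilde Z$ is connected. Apply the identity theorem there to $g\circ u$ and $g\circ v$. It shows that either $Z\cap\Omega_0^2\subset V^*$, or $Z\cap V^*$ is countable.

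Let $C_1$ be the union of the components of the first kind. It is a closed analytic subset of $\Omega^2$, and $C_1\cap\Omega_0^2\subset C_0$. The set $C_0\setminus C_1$ is countable and open in $C_0$, hence empty. Since $C_0$ is invariant under reflection,
$$C_1\cap\Omega_0^2=C_0=C_1^*\cap\Omega_0^2 .$$
Therefore $C=C_1\cup C_1^*$ agrees with $C_1$ on $\Omega^2$ and with $C_1^*$ on $(\Omega^*)^2$. It is a closed analytic subset of pure dimension one of
$$W=\Omega^2\cup(\Omega^*)^2 .$$

Write $C(z)=\{w:(z,w)\in C\}$ and
$$\Theta=K\cup\{f(z):(z,w)\in I\cap S^2\}.$$
This set is thin, and it is finite if $E\cap S=\emptyset$. We record four properties.

- **(P1)** $C$ is invariant under reflection and under $(z,w)\mapsto(w,z)$.
- **(P2)** If $z,w\in\Omega$ and $w\in C(z)$, then $f(w)=f(z)$.
- **(P3)** On $\{z\in\Omega:f(z)\notin\Lambda\}$, the set $C$ is an equivalence relation and is locally the graph of a biholomorphism.
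- **(P4)** If $z,w\in S$ and $f(z)=f(w)\notin\Theta$, then $w\in C(z)$.

The first two are immediate, and (P4) holds because $g=\bar f$ on $S\setminus E$.

For (P3), near a pair with noncritical common value, $V$ is the graph of a biholomorphism $\rho$ with $f\circ\rho=f$. This graph lies in $C$ exactly when $g\circ\rho=g$ on a dense open subset of its domain. That property holds for the identity and is preserved by inverses and compositions.

**Step 2. Finite fibres.** Let
$$U=\{z\in\Omega_0:f(z)\notin K,\ f(z^*)\notin K\}.$$
This set is open, invariant under reflection, and has thin complement. We claim that $C\cap(U\times X)$ is closed in $U\times X$.

Let $(z_k,w_k)\in C$ tend to $(z,w)$ with $z\in U$. If $w\notin E\cap S$, then $(z,w)\in W$, so $(z,w)\in C$. Suppose $w\in E\cap S$. After passing to a subsequence and reflecting if necessary, $w_k\in\overline D$. Since $w_k\notin E\cap S$, we have $w_k\in\Omega$. Then $f(z_k)=f(w_k)\to f(w)\in K$, contradicting $z\in U$.

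As $X$ is compact, $C$ is a finite branched covering over each connected set $U\cap X_i$.

When $r=2$, the hypothesis supplies a value outside $\Theta$ taken on both circles. By (P4), $C$ meets $(U\cap X_1)\times(U\cap X_2)$. By (P1) and the covering property, $C(z)$ then meets both spheres for every $z\in U$.

**Step 3. One fibre on the circles.** The compact set $M=f(\overline D)\subset\mathbb C$ has interior. Its boundary therefore separates the plane and is not thin. Choose $\lambda\in\partial M\setminus(\Theta\cup\Lambda)$ and put
$$F=\{z\in\overline D:f(z)=\lambda\}.$$
Since $f$ is open on $D$ and $\lambda\notin K$, we have $F\subset S\cap U$. The set $F$ is compact and discrete, hence finite.

For $\xi\in F$ we have $C(\xi)=F$. Indeed, (P4) gives $F\subset C(\xi)$. If $w\in C(\xi)$, then also $w^*\in C(\xi)$. One of these two points lies in $\overline D\setminus E$, hence in $F$ by (P2). So $w=w^*\in F$.

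By Step 2, $d_i=\#(F\cap S_i)$ is positive for every $i$. Put $d=\#F$.

For $z$ near $\xi$, the fibre $C(z)$ consists of the points $\rho_\eta(z)$, $\eta\in F$. Here $\rho_\eta$ is a local biholomorphism with $\rho_\eta(\xi)=\eta$ and $f\circ\rho_\eta=f$. Thus the covering over $U$ has $d$ sheets.

By (P1), $\rho_\eta(z^*)=\rho_\eta(z)^*$, so $\rho_\eta$ either preserves or exchanges the inner and outer sides of $S$. If it exchanged them, $f$ would map a full neighbourhood of $\xi$ into $M$, contrary to $\lambda\in\partial M$. Hence
$$C(z)\subset D\quad\text{for all }z\in D\text{ near }F.\tag{2}$$
For such $z$, compactness shows that the $\rho_\eta(z)$ are all the solutions of $f(w)=f(z)$ in $\overline D$. They are simple. Consequently
$$d_i\text{ occurs as a winding number of }\phi_i|_{\mathbb T}.\tag{3}$$

**Step 4. Fibres over $D\cap U$ lie in $D$.** The set $P=\{z\in D\cap U:C(z)\subset D\}$ is open and, by (2), meets each $D_i$. Let
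$$U'=\{z\in D\cap U:f(z)\notin\Lambda\}.$$
Each $U'\cap D_i$ is connected and dense in $D_i$.

Let $z\in U'$ be a limit of points of $P$, so that $C(z)\subset\overline D$. Suppose $w\in C(z)\cap S$. Then (P1) gives $(w,z^*)\in C$, and (P3) gives $z^*\in C(z)$. This is impossible, because $z^*\notin\overline D$. Thus $z\in P$.

By connectedness, $U'\subset P$. Continuity gives $C(z)\subset\overline D$ for all $z\in D\cap U$. Openness of the second projection improves this to $C(z)\subset D$.

**Step 5. The projection $C\cap D^2\to D$ is proper.** Given $z_0\in D$, choose an open neighbourhood $O$ with $\overline O\subset D$ and $\partial O\subset U$. By Steps 2 and 4, $\bigcup_{z\in\partial O}C(z)$ is a compact subset of $D$. For some $t<1$ it misses all the annuli
$$R_i=\{w\in D_i:t<|w|<1\}.$$

For $w\in R_i\cap U$, symmetry gives $C(w)\cap\partial O=\emptyset$. The number of points of $C(w)$ in $O$, with multiplicity, is therefore constant on the connected set $R_i\cap U$. It is zero near $F\cap S_i$, hence zero throughout.

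The second projection is open and $U$ is dense, so $C\cap(O\times R_i)=\emptyset$. Since $C\cap D^2$ is closed in $D^2$, properness follows. By symmetry the second projection is proper too. By Step 3, for each $z\in D$ the fibre $C(z)\cap D_i$ has $d_i$ points with multiplicity.

**Step 6. The Blaschke products.** Choose $a\in D_1$ with $f(a)\notin\Lambda$. Counting multiplicities, define
$$B(z)=\prod_{w\in C(z)\cap D_1}\frac{w-a}{1-\bar aw},\qquad z\in D.$$
This function is holomorphic. Properness of the second projection gives $|B(z)|\to1$ as $z\to S$. So each $B_i=B|_{D_i}$ is a finite Blaschke product. Its zeros are the $d_i$ distinct points of $C(a)\cap D_i$, and they are simple by (P3). Thus $\deg B_i=d_i$.

If $z\in D$ and $f(z)\notin\Lambda$, then $C(z)\cap D$ consists of $d$ distinct, mutually equivalent points. The function $B$ is constant on this set, which is therefore a whole fibre of $B$. The function $f$ is constant on it as well. Put
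$$\psi(y)=\frac1{d_1}\sum_{B_1(z)=y}\phi_1(z).\tag{4}$$
Then $\psi\in A(\mathbb D)$, and $f=\psi\circ B$ on a dense subset of $D$, hence on $\overline D$. All winding numbers of $\phi_i$ are therefore multiples of $d_i$. By (3), $n(\phi_i)=d_i$.

Finally, by (P4) and Step 3, $f$ takes each value outside $\Theta$ at most $d$ times on $S$. Since $B:S\to\mathbb T$ is exactly $d$-to-one, $\psi$ takes such a value at most once on $\mathbb T$. ∎

### Proof of Theorem 1

Apply Proposition 5 with $r=1$, and let $d=\deg B=n(\phi)$.

The set $\{\xi\in\mathbb T:\phi(\xi)\in\Theta\}$ is thin, so its complement is dense in $\mathbb T$. Through each point of that complement, $\phi|_{\mathbb T}$ and $B|_{\mathbb T}$ have the same fibre. Hence $N(\phi)=d$. By continuity $G(\phi)=G(B)$. This is the deck group of a $d$-fold covering of the circle, so $o(\phi)=d$.

If $\phi=\chi\circ B'$ for a finite Blaschke product $B'$, averaging as in (4) shows that $\chi\in A(\mathbb D)$. Therefore $\deg B'\le N(\phi)=d$, and so $b(\phi)=d$.

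The operator statements follow from the Cowen–Thomson theorem. The last statement follows from the finiteness of $\Theta$. ∎

### Proof of Theorem 3

Part (a) is contained in Proposition 5.

In (b), necessity holds because $n(\phi)$ is the least positive value of $-\operatorname{ind}(T_\phi-\lambda)$.

Conversely, the spectrum of $T_{\phi_i}$ is $\phi_i(\overline{\mathbb D})$. If the spectra agree, their common boundary lies on both symbol curves and is not totally disconnected. So (a) applies, with $\deg B_1=\deg B_2$. The remaining step is standard (compare [Co2]): the $T_{B_i}$ are unilateral shifts of equal multiplicity, and $T_{\phi_i}=\psi(T_{B_i})$. ∎

## 4. Sharpness

All our examples have a limaçon as symbol curve.

**Lemma 6.** *Let $\gamma(w)=(w-c)^2+c'$ with $0<|c|<1$. Suppose $\phi\in A(\mathbb D)$ and $\phi=\gamma\circ p$ on $\mathbb T$, where $p:\mathbb T\to\mathbb T$ is continuous of degree $m\ge1$. Then $\phi\in\mathcal O(\overline{\mathbb D})$, $n(\phi)=m$ and $G(\phi)=G(p)$. If $p$ is a covering, then $o(\phi)=N(\phi)=m$.*

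**Proof.** Since $\gamma'\ne0$ on $\mathbb T$, Schwarz reflection applies locally to $\gamma^{-1}\circ\phi$. Thus $p$ and $\phi$ are analytic near $\mathbb T$, and $p$ has finite fibres on $\mathbb T$.

We have $\gamma(w)=\gamma(w')$ exactly when $w'\in\{w,2c-w\}$. So $\gamma|_{\mathbb T}$ identifies just one pair of points. It winds once around $\gamma(w)$ whenever $|w|<1<|2c-w|$. The winding numbers of $\phi$ are $m$ times those of $\gamma$, so $n(\phi)=m$.

If $\phi\circ\rho=\phi$, then $p\circ\rho=p$ off a finite set, hence everywhere. The last assertion follows. ∎

### Proof of Theorem 2

The complement of $\Omega$ contains a nondegenerate continuum $E_0$. Automorphisms of $\mathbb D$ preserve the four invariants, so we may assume $\infty\in E_0$. Fix $\alpha\in E_0^*\setminus\{0\}\subset\mathbb D$. We perturb $(z^m-\alpha^m)^2$, splitting its double zero at $\alpha$ while keeping the boundary curve a limaçon.

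**Construction.** For $\beta$ near $\alpha$, use the principal square root to define
$$s_\beta(z)=(z-\alpha)\sqrt{1-\frac{\beta-\alpha}{z-\alpha}},\qquad |z-\alpha|>|\beta-\alpha|.$$
Then $s_\beta^2=(z-\alpha)(z-\beta)$. Let $t_\beta$ be the Taylor polynomial of $1/s_\beta$ at $0$ through degree $m-1$. We have
$$1-s_\beta t_\beta=O(z^m),\qquad 1-s_\alpha t_\alpha=(z/\alpha)^m .$$

Let $\mathcal W$ be the algebra of absolutely convergent Fourier series on $\mathbb T$. Let $\mathcal X$ be the real Banach space of $u\in\mathcal W\cap A(\mathbb D)$ with $u(0)\in\mathbb R$. For $u\in\mathcal X$ put
$$c=\alpha^mu(\alpha),\qquad h=z^m\,\frac{u-u(\alpha)}{z-\alpha}-c\,t_\beta,\qquad p=c+s_\beta h .$$
Then $h\in A(\mathbb D)$ and $p=O(z^m)$ at $0$. When $\beta=\alpha$, we have $p=z^mu$.

Consider $(\beta,u)\mapsto |p|^2-1$ as a map into the real-valued functions in $\mathcal W$. It is $C^1$ near $(\alpha,1)$, because $(z-\alpha)^{-1}\in\mathcal W$, and it vanishes at $(\alpha,1)$. Its derivative in $u$ there is $v\mapsto2\operatorname{Re}v$, an isomorphism. The implicit function theorem gives $u=u_\beta$ such that
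$$|p|=1\text{ on }\mathbb T,\qquad u_\beta\to1\text{ as }\beta\to\alpha .$$
In this limit $c\to\alpha^m$, and $h\to(z^m-\alpha^m)/(z-\alpha)$ uniformly on $\overline{\mathbb D}$.

For small $\delta>0$, let $L$ be the component of $\alpha$ in $E_0^*\cap\{|z-\alpha|\le\delta\}$. It is nondegenerate by the boundary bumping theorem for continua. Choose $\beta\in L\setminus\{\alpha\}$. All limits below are as $\delta\to0$.

The connected set $L$ contains both branch points, so $s_\beta$ extends to a holomorphic square root of $(z-\alpha)(z-\beta)$ on $\mathbb C\setminus L$. There
$$|s_\beta(z)-(z-\alpha)|\le3\delta .$$
For $|z-\alpha|>\delta$ this follows from $|\sqrt{1-x}-1|\le|x|$, and otherwise from $|s_\beta|\le\sqrt2\,\delta$.

Hence $p-z^m\to0$ uniformly on $\overline{\mathbb D}\setminus L$. By the maximum principle on $|z|\le|\alpha|/2$, also $p/z^m\to1$ uniformly. For small $\delta$, the only zero of $p$ in $\overline{\mathbb D}\setminus L$ is therefore $0$.

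The formula $p(z)=1/\overline{p(z^*)}$ now extends $p$ holomorphically to $\mathbb C\setminus(L\cup L^*)$. Set $\phi=(p-c)^2$. In the disc,
$$\phi=(z-\alpha)(z-\beta)h^2,\tag{5}$$
which is holomorphic across $L$. So $\phi$ is holomorphic on $\mathbb C\setminus L^*\supset\Omega$.

We have $p\to z^m$ uniformly on a fixed annulus around $\mathbb T$. For small $\delta$, therefore, $p|_{\mathbb T}$ is an $m$-fold covering. Lemma 6 gives $n(\phi)=o(\phi)=N(\phi)=m$.

**Proof that $b(\phi)=1$ for small $\delta$.** Otherwise, along a sequence $\delta\to0$, we have $\phi=\chi\circ B$ with $\deg B=k\ge2$. The group $G(B)$ is the subgroup of order $k$ of the cyclic group $G(p)$. So $k\mid m$, and we may take $k$ fixed. Since $p\to z^m$, the elements of $G(B)$ converge uniformly to the rotations by $k$-th roots of unity.

Write
$$Q_y(x)=\prod_{B(z)=y}(x-z)=x^k+a_1(y)x^{k-1}+\dots+a_k(y),$$
where $a_j\in A(\mathbb D)$. For $y\in\mathbb T$ the roots form a $G(B)$-orbit, so $a_1,\dots,a_{k-1}\to0$ uniformly on $\mathbb T$. By the maximum principle the same holds on $\overline{\mathbb D}$. Since $Q_{B(\alpha)}(\alpha)=0$, it follows that
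$$Q_{B(\alpha)}(x)\to x^k-\alpha^k .$$

Thus $\alpha$ is a simple zero of $B-B(\alpha)$, and there is another simple zero $\alpha'$ near $e^{2\pi i/k}\alpha$. The function $\phi=\chi\circ B$ has the same order of vanishing at $\alpha$ and $\alpha'$. But $\alpha'\notin\{\alpha,\beta\}$, so by (5) the order is odd at $\alpha$ and even at $\alpha'$. This is a contradiction. ∎

## 5. Proof of Theorem 4

We use the following results of [DGH, §2]. For nonconstant $\phi\in\mathcal O(\overline{\mathbb D})$, the set $G(\phi)$ is a finite cyclic group acting freely on $\mathbb T$ by orientation-preserving homeomorphisms. Moreover $b(\phi)\mid o(\phi)\mid n(\phi)$.

### Necessity

It remains to prove $n(\phi)=N(\phi)$. Put $g(z)=\overline{\phi(z^*)}$, and take a reflection-invariant annulus $R\supset\mathbb T$ on which $\phi$ and $g$ are holomorphic.

For $z\in R$, let $p(z)$ be the irreducible curve germ in $\mathbb C^2$ parametrized by $(\phi,g)$ near $z$. With injective Puiseux parametrizations as charts, these germs form a Riemann surface $Y$, an open part of an analytic configuration in Weyl's sense [W]. Both $p:R\to Y$ and the base-point map $(u,v):Y\to\mathbb C^2$ are holomorphic, and $\phi=u\circ p$.

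The map $(u,v)\mapsto(\bar v,\bar u)$ induces an antiholomorphic involution of $Y$ taking $p(z)$ to $p(z^*)$. Its fixed set is a real one-dimensional manifold containing $\Gamma=p(\mathbb T)$. So $\Gamma$ is an arc or a circle. If it were an arc, all winding numbers of $\phi$ would vanish, contrary to the argument principle. Hence it is a circle.

Distinct irreducible germs at a point meet only at that point. The pairs of distinct elements of $Y$ with the same base point are thus isolated, hence countable. Since $v=\bar u$ on $\Gamma$, the map $u|_\Gamma$ has only countably many multiple values.

Choose $\lambda\in\partial\bigl(\phi(\overline{\mathbb D})\bigr)$ that is neither such a value nor a critical value of $\phi$. Its preimages $\xi_1,\dots,\xi_d$ in $\overline{\mathbb D}$ lie on $\mathbb T$ and form one fibre of $p|_{\mathbb T}$. The map $p$ is locally biholomorphic at each of them.

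If $p|_{\mathbb T}$ had opposite orientations at two of these points, the images of the two inner half-neighbourhoods would cover both sides of $\Gamma$. Then $\lambda$ would be interior to $\phi(\overline{\mathbb D})$. So $p:\mathbb T\to\Gamma$ has degree $\pm d$.

Every fibre of $p|_{\mathbb T}$ therefore has at least $d$ points, which gives $N(\phi)=d$. Every winding number of $\phi$ is a multiple of $d$. Values near $\lambda$ are taken at most $d$ times in $\mathbb D$, and some of them lie in $\phi(\mathbb D)\setminus\phi(\mathbb T)$. Hence $n(\phi)=d$.

### Sufficiency

Fix positive integers $b\mid o\mid n$. Write $\mu_k$ for the group of $k$-th roots of unity.

**A function with a cubic boundary point.** Let $\gamma(w)=w^2+w$, so that
$$\gamma(e^{i\theta})=2\cos(\theta/2)\,e^{3i\theta/2}\qquad(|\theta|\le\pi).$$
The square root of this curve bounds the Jordan domain
$$J=\{re^{it}:|t|<3\pi/4,\ 0<r<\sqrt{2\cos(2t/3)}\}.$$
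Let $h:\mathbb D\to J$ be conformal, with boundary value $h(1)=0$, and put $\psi=h^2$. On $\mathbb T$, the function $\psi$ is $\gamma$ composed with an orientation-preserving homeomorphism. By Lemma 6, $\psi\in\mathcal O(\overline{\mathbb D})$.

The boundary of $J$ is a regular analytic curve except at $0$, where the interior angle is $3\pi/2$. So $\psi'\ne0$ on $\mathbb T\setminus\{1\}$. At $1$, the argument of $\psi$ sweeps out an angle $3\pi$, so $\psi$ has a zero of order three there.

**Local modifications.** The critical points of $\psi(z^n)$ on $\mathbb T$ are the points of $\mu_n$. Near each of them the map is $y=x^3$, in conformal coordinates in which $\mathbb D$ is the upper half-plane and the limaçon is the real axis. Choose these coordinates compatibly with the rotations in $\mu_n$.

Let $\eta(x)$ be a smooth real cutoff with small support, equal to $1$ near $0$. At each point of $\mu_n$ replace $x^3$ by
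$$x^3+\sigma\varepsilon x\,\eta(x),$$
where $\varepsilon>0$ is small and

- $\sigma=0$ on $\mu_b$;
- $\sigma=-1$ on the coset $e^{2\pi i/n}\mu_o$, if $o<n$;
- $\sigma=1$ at all remaining points.

When $o<n$, this coset is disjoint from $\mu_b$. Call the resulting map $\Phi$; it is invariant under $\mu_b$. Each modification is holomorphic on a fixed neighbourhood of $x=0$, and elsewhere is $C^1$-close to a locally conformal map. Hence $\Phi$ is quasiregular.

On the real axis, the choice $\sigma=1$ gives an increasing map with no critical point. The choice $\sigma=-1$ gives exactly two critical points, a local maximum and a local minimum. On $\mathbb T$ we still have $\Phi=\gamma\circ P$, with $P$ continuous of degree $n$.

By the measurable Riemann mapping theorem [A], $\Phi=\phi\circ H$, where $\phi\in A(\mathbb D)$ and $H$ is a quasiconformal self-homeomorphism of $\overline{\mathbb D}$ fixing $0$. Lemma 6 and the necessity part give
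$$\phi\in\mathcal O(\overline{\mathbb D}),\qquad n(\phi)=N(\phi)=n,\qquad G(\phi)=H\,G(P)\,H^{-1}.$$

**The value of $o(\phi)$.** If $o=n$, then $P$ is a covering and $o(\phi)=n$.

Suppose $o<n$. In angular coordinates, $P$ has exactly $o$ local maxima. The group $G(P)$ permutes them freely, so $o(\phi)\le o$. The modifications with $\sigma=1$ only reparametrize the boundary map. Thus $P$ is a $\mu_o$-invariant map precomposed with a homeomorphism, and $o(\phi)\ge o$.

**The value of $b(\phi)$.** The dilatation of $\Phi$ is invariant under $\mu_b$. So $H\mu_bH^{-1}$ is a group of $b$ conformal automorphisms fixing $0$, and it equals $\mu_b$. Hence $\phi$ is a function of $z^b$, and $b(\phi)\ge b$.

Consider the points of $\mathbb T$ at which $\phi|_{\mathbb T}$ is locally injective but $\phi|_{\overline{\mathbb D}}$ is not. By the local models, they are exactly the $b$ points of $H(\mu_b)$. If $\phi=\chi\circ B$, this set is a union of fibres of $B$, because $B$ is a local homeomorphism of $\overline{\mathbb D}$ along $\mathbb T$. So $\deg B\le b$, and $b(\phi)=b$. ∎
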